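\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Proof}]}{\hfill$\square$\end{trivlist}}
\newenvironment{remark}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Remark}]}{\end{trivlist}}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\GRS}{\mathrm{GRS}}

\begin{document}

\title{MDS codes with almost maximal Euclidean hull}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hull of a linear code is its intersection with its dual, and LCD codes are those whose hull has dimension zero. Carlet, Mesnager, Tang and Qi proved that for $q>3$ there are $q$-ary $[n,k]$ LCD MDS codes whenever $0\le k\le n\le q+1$. For odd $q$, large hulls are harder to obtain, and the published constructions need a special or a short length. We prove that for every odd $q>3$ and all $0\le k\le n\le q+1$ there is a $q$-ary $[n,k]$ MDS code with hull of dimension $h$, provided that $0\le h\le\min\{k,n-k\}$ and
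\[
h\le \frac n2-4n^{1/3}-6-\frac{\max\{0,2n-q\}}{\log_2 q}.
\]
For $n\le q/2$ this leaves only $O(n^{1/3})$ values of $h$ undecided, and none unless $k$ is within $O(n^{1/3})$ of $n/2$. The codes are generalized Reed--Solomon (GRS) codes whose evaluation set is found by solving a binary linear system. We also prove two limitations for GRS codes. For lengths close to $q$ we determine all hull dimensions, and the largest one can be about $\sqrt q/4$ below $n/2$. For $q\equiv3\pmod4$ and $n\le q/2$, almost every evaluation set forces a loss of order $n/\log q$.
\end{abstract}

\section{Introduction}

The (Euclidean) \emph{hull} of a linear code $\mathcal C$ is $\mathcal C\cap\mathcal C^\perp$. For an $[n,k]$ code, its dimension $h$ lies between $0$ and $\min\{k,n-k\}$. The codes with $h=0$ are Massey's linear complementary dual (LCD) codes \cite{Mas}, which are used against side-channel and fault injection attacks \cite{CG}. The codes with $h=k$ are the self-orthogonal codes, and those with $h=k=n/2$ are the self-dual codes. In general, $h$ governs the cost of the support splitting algorithm \cite{Sen} and the amount of entanglement used by the associated quantum code \cite{GJG}.

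Carlet, Mesnager, Tang and Qi \cite{CMTQ} settled the case $h=0$ for maximum distance separable (MDS) codes. They showed that for $q>3$ a $q$-ary $[n,k]$ LCD MDS code exists for all $0\le k\le n\le q+1$, and also for the known parameters of length $q+2$. With Pellikaan, they then proved that for $q>3$ every linear code is equivalent to an LCD code \cite{CMTQP}. More generally, the hull dimension can be lowered at will by scaling coordinates \cite{Chen,LEGL}. What remains is to decide how large the hull of an $[n,k]$ MDS code can be.

For even $q\ge4$ and $n\le q$, every value of $h$ is attained by a generalized Reed--Solomon (GRS) code \cite{LCC,Chen}. For odd $q$, one has to meet a quadratic residue condition at each coordinate. To our knowledge, the published existence results for large hulls are then of the following kinds.

(i) Lengths coming from subgroups of $\F_q$ or $\F_q^\times$ and their cosets \cite{LCC,FFLZ,FLL,Liu}.

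(ii) Self-orthogonal codes of length $q+1$ and any dimension $k\le (q+1)/2$ other than $(q-1)/2$ \cite{Liu}. No extended GRS code of that length and of the excluded dimension is self-orthogonal \cite{Gen,Liu}.

(iii) Self-dual codes for a large proportion of the even lengths, when $q$ is a square \cite{JX,WLZ,MFFZG}.

(iv) Self-dual codes of every length $n\le\sqrt q/4$ such that $n$ is even and $(-1)^{n/2}$ is a square \cite{Sik}.

(v) Codes derived from the previous ones by deleting coordinates. For example, the length $q$ gives $h\le n-q/2$; compare \cite[Theorem 4.14]{Liu}.

When $q$ is prime and $\sqrt q<n\le q/2$, these results bring $h$ close to $n/2$ only if $n$ happens to be close to a special length.

The aim of this paper is to treat all lengths over all fields of odd order. Our main result, Theorem \ref{main}, shows that every $h\le\min\{k,n-k\}$ with
\begin{equation}\label{bound}
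h\le \frac n2-4n^{1/3}-6-\frac{\max\{0,2n-q\}}{\log_2 q}
\end{equation}
is the hull dimension of a $q$-ary $[n,k]$ MDS code, for any odd $q>3$ and $n\le q+1$. In particular, for $n\le q/2$ there are self-orthogonal MDS codes of every dimension up to $n/2-4n^{1/3}-6$. We also prove that GRS codes cannot reach $n/2-O(n^{1/3})$ at all lengths $n\le q$. We do not decide the last $O(n^{1/3})$ values of $h$ for $n\le q/2$, which include the self-dual case.

Our technique is to treat the evaluation set as the unknown. We replace the residue conditions by a nonsingular linear system over $\F_2$ that implies them. Its right-hand side is the pattern of quadratic characters of a random polynomial. This pattern has small bias, hence so has the solution, and the bias controls the size of the evaluation set. Several ingredients come from elsewhere. Small-bias distributions were introduced in \cite{NN}, and quadratic characters were used to construct them in \cite{AGHP}. The linear system is modelled on the algebraic proof of Gallai's theorem on induced subgraphs with even degrees \cite[Problem 5.17]{Lov}. The control of the size follows the orthogonal polynomial method of Tiet\"av\"ainen \cite{Tie}.

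Section \ref{Pre} fixes notation and recalls the facts we need. Section \ref{Ex} gives the construction and proves the main theorem. Section \ref{Lim} contains the upper bounds for GRS codes.

\section{Preliminaries}\label{Pre}

From now on $q>3$ is an odd prime power, and $\eta$ is the quadratic character of $\F_q$, with $\eta(0)=0$. For $A\subseteq\F_q$ we write $P_A(x)=\prod_{a\in A}(x-a)$. Thus $P_A'(a)=\prod_{b\in A\setminus\{a\}}(a-b)$ for $a\in A$, and $P'_{\F_q}=-1$.

Let $|A|=n$, $0\le k\le n$ and $v\in(\F_q^\times)^A$. The GRS code with evaluation set $A$ and its dual are the MDS codes
\begin{align}
\GRS_k(A,v)&=\{(v_a\varphi(a))_{a\in A}:\ \varphi\in\F_q[x],\ \deg\varphi<k\},\nonumber\\
\GRS_k(A,v)^\perp&=\Big\{\Big(\frac{\psi(a)}{v_aP_A'(a)}\Big)_{a\in A}:\ \psi\in\F_q[x],\ \deg\psi<n-k\Big\};\label{dual}
\end{align}
see \cite[Chapter 10]{MS}. A code and its dual have the same hull, and one is MDS if and only if the other is.

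The next proposition is known \cite{Chen,LEGL}. We include its short proof.

\begin{proposition}\label{lower}
If a linear code over $\F_q$ has a hull of dimension $h$, then any hull dimension between $0$ and $h$ can be obtained by multiplying its coordinates by nonzero scalars.
\end{proposition}
\begin{pf}
Let $G$ be a generator matrix with columns $g_1,\dots,g_n$. The hull is isomorphic to $K=\{y:yGG^T=0\}$. If $h>0$, choose $z\in K$ and $i$ with $zg_i\ne0$. Multiply coordinate $i$ by a scalar $\mu\notin\{0,1,-1\}$. The new space $K'$ is defined by
\[
yGG^T+(\mu^2-1)(yg_i)g_i^T=0 .
\]
Multiplying this equation on the right by $z^T$ gives $yg_i=0$. Hence $K'=\{y\in K:yg_i=0\}$, which has dimension $h-1$. Now repeat.
\end{pf}

We use Weil's bound in the following form \cite[Theorem 5.41]{LN}.

\begin{proposition}\label{weil}
Let $\eta_d$ be the quadratic character of $\F_{q^d}$. If $R\in\F_{q^d}[x]$ has degree $s\ge1$ and is not a constant multiple of a square, then
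\[
\Big|\sum_{\theta\in\F_{q^d}}\eta_d(R(\theta))\Big|\le(s-1)q^{d/2}.
\]
\end{proposition}

A random vector $\xi\in\{1,-1\}^U$ is called \emph{$\varepsilon$-biased} if $|\E\prod_{a\in S}\xi_a|\le\varepsilon$ for every nonempty $S\subseteq U$.

\section{Existence and construction of MDS codes with prescribed hull}\label{Ex}

We begin with a sufficient condition, which is a form of the usual criterion for GRS codes \cite{JX,FFLZ}. For $X\subseteq\F_q$ and nonzero $f,g\in\F_q[x]$, we call $(X,f,g)$ a \emph{matched triple} if
\[
\eta\big(f(a)g(a)P_X'(a)\big)=1\qquad\text{for all }a\in X.
\]

\begin{proposition}\label{crit}
Let $0\le h\le\min\{k,n-k\}$, and let $(X,f,g)$ be a matched triple with $|X|\ge n$ and
\[
\deg f\le k-h,\qquad \deg g\le n-k-h,\qquad \deg f+\deg g+(|X|-n)\le n-2h .
\]
Then for every $n$-subset $A$ of $X$, some code $\GRS_k(A,v)$ has a hull of dimension $h$.
\end{proposition}
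\begin{pf}
By the degree conditions, $X\setminus A$ can be partitioned into sets $Z_1,Z_2$ such that $f_1=fP_{Z_1}$ has degree at most $k-h$ and $g_1=gP_{Z_2}$ has degree at most $n-k-h$. For $a\in A$ we have $P_X'(a)=P_A'(a)P_{Z_1}(a)P_{Z_2}(a)$. So $(A,f_1,g_1)$ is matched, and there are $v_a\in\F_q^\times$ with
\[
v_a^2=\frac{g_1(a)}{f_1(a)P_A'(a)}\qquad(a\in A).
\]
If $\deg\varphi<h$, the word with coordinates
\[
v_af_1(a)\varphi(a)=\frac{g_1(a)\varphi(a)}{v_aP_A'(a)}
\]
lies in $\GRS_k(A,v)$ and, by (\ref{dual}), in its dual. These words form a space of dimension $h$. Proposition \ref{lower} makes the hull dimension exactly $h$.
\end{pf}

The triple $(\F_q,-1,1)$ is matched. This gives the following known case.

\begin{corollary}\label{punct}
If $n\le q$ and $0\le h\le\min\{k,n-k,n-q/2\}$, then some $[n,k]$ GRS code has a hull of dimension $h$.
\end{corollary}

Our task is to find a matched triple in which $|X|$ is slightly larger than $n$, while $f$ and $g$ have small degree. We choose $f$ and $g$ at random.

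\begin{lemma}\label{bias}
For all integers $d_1,d_2\ge0$ there is a random pair $(f,g)$ of polynomials over $\F_q$, without roots in $\F_q$ and of degrees at most $d_1$ and $d_2$, such that $\big(\eta(f(a)g(a))\big)_{a\in\F_q}$ is $q^{2-(d_1+d_2)/2}$-biased.
\end{lemma}
\begin{pf}
We take $f$ and $g$ independent. It is then enough to find, for each $d\ge0$, a random $f$ of degree at most $d$ and without roots in $\F_q$ such that $(\eta(f(a)))_a$ is $q^{1-d/2}$-biased. For $d\le2$ take $f=1$.

For $d\ge3$, let $\theta$ be uniform in $\F_{q^d}\setminus\F_q$ and put $f(x)=\prod_{j=0}^{d-1}(x-\theta^{q^j})$. For $a\in\F_q$, the value $f(a)$ is the norm of $a-\theta$. So $f(a)\neq0$ and $\eta(f(a))=\eta_d(a-\theta)$. If $S\subseteq\F_q$ has $s\ge1$ elements, then
\[
\prod_{a\in S}\eta(f(a))=\eta_d(-1)^s\,\eta_d(P_S(\theta)).
\]
Apply Proposition \ref{weil} to $P_S$ and remove the $q-s$ nonzero terms with $\theta\in\F_q$. This gives
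\[
\Big|\E\prod_{a\in S}\eta(f(a))\Big|\le\frac{(s-1)q^{d/2}+(q-s)}{q^d-q}\le\frac{(q-1)q^{d/2}}{q^{d}-q^{d-1}}=q^{1-d/2}.
\]
\end{pf}

The next proposition is the main step. It transfers the small bias from the polynomials to the evaluation set.

\begin{proposition}\label{system}
Let $U\subseteq\F_q$ be nonempty and let $d_1,d_2\ge0$ be integers. There is a random matched triple $(X,f,g)$, with $X\subseteq U$, $\deg f\le d_1$ and $\deg g\le d_2$, such that the vector $\xi\in\{1,-1\}^U$ given by
\[
\xi_a=-1\iff a\in X
\]
is $q^{2-(d_1+d_2)/2}$-biased.
\end{proposition}
\begin{pf}
Define the homomorphism $\lambda:\F_q^\times\to\F_2$ by $\eta(y)=(-1)^{\lambda(y)}$. Let $M$ be the matrix over $\F_2$, with rows and columns indexed by $U$, whose entries are
\[
M_{ab}=\lambda(a-b)\quad(a\ne b),\qquad M_{aa}=\delta_a .
\]
We choose the $\delta_a$ so that $M$ is nonsingular. To do so, order $U$ and choose them one at a time. The $j$-th leading principal minor is an affine function of the $j$-th diagonal entry, whose slope is the previous leading principal minor. So each of these minors can be made equal to $1$. The matrix $M$ is now fixed.

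Take $(f,g)$ from Lemma \ref{bias} and put $t_a=\lambda(f(a)g(a))$. Let $y\in\F_2^U$ be the unique solution of
\begin{equation}\label{lin}
My=t+\delta,
\end{equation}
and let $X$ be the support of $y$. For $a\in X$, row $a$ of (\ref{lin}) reads
\[
\delta_a+\sum_{b\in X\setminus\{a\}}\lambda(a-b)=t_a+\delta_a .
\]
This says that $\lambda(P_X'(a))=\lambda(f(a)g(a))$. Hence $(X,f,g)$ is matched.

Finally, let $S\subseteq U$ be nonempty, with indicator row vector $\mathbf 1_S$. The vector $\mathbf 1_SM^{-1}$ is nonzero, so it is the indicator of a nonempty set $S'\subseteq U$. By (\ref{lin}),
\[
\sum_{a\in S}y_a=\sum_{a\in S'}(t_a+\delta_a).
\]
Therefore $\prod_{a\in S}\xi_a$ equals $\prod_{a\in S'}\eta(f(a)g(a))$ up to a sign that does not depend on $(f,g)$. The bound follows from Lemma \ref{bias}.
\end{pf}

It remains to control $|X|$. A window of the order given below can also be deduced from the fact that bounded independence fools threshold functions \cite{DGJSV}. We give a direct proof with explicit constants.

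\begin{lemma}\label{window}
Let $U$ be the disjoint union of sets $F$ and $V$ with $|F|=c$ and $|V|=u\ge4L$, where $L$ is a positive integer. Let $\xi\in\{1,-1\}^U$ be $\varepsilon$-biased, with $2^cu^{2L-1}\varepsilon\le1/7$. Then, with positive probability, $\xi_a=-1$ for all $a\in F$ and
\[
\Big|\sum_{a\in V}\xi_a\Big|\le2\sqrt{u/L}.
\]
\end{lemma}
\begin{pf}
Write real functions on $\{1,-1\}^V$ as multilinear polynomials. Let $\|R\|^2$ be the sum of the squares of the coefficients of $R$, which is also the constant term of $R^2$. Put $B=\sum_{a\in V}\xi_a$. Let $e_i$ be the $i$-th elementary symmetric polynomial in $(\xi_a)_{a\in V}$, and put $p_i=\binom ui^{-1/2}e_i$. The $p_i$ are orthonormal. From $Be_i=(i+1)e_{i+1}+(u-i+1)e_{i-1}$ we obtain
\[
Bp_i=b_ip_{i+1}+b_{i-1}p_{i-1},\qquad b_i=\sqrt{(i+1)(u-i)},
\]
where the last term is absent for $i=0$. Define $\gamma_0=1$, $\gamma_{l+1}=-\gamma_lb_{2l}/b_{2l+1}$ and
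\[
Q=\sum_{l=0}^{L-1}(L-l)\gamma_l\,p_{2l}.
\]
The coefficient of $p_{2l+1}$ in $BQ$ is $(L-l)\gamma_lb_{2l}+(L-l-1)\gamma_{l+1}b_{2l+1}$. Hence
\[
BQ=\sum_{l=0}^{L-1}\gamma_lb_{2l}\,p_{2l+1}.
\]
Since $b_{i+1}^2-b_i^2=u-2i-2$ and $u\ge4L$, the sequence $\gamma_0^2,\dots,\gamma_{L-1}^2$ is nonincreasing. Let $\Gamma$ be its sum. Chebyshev's sum inequality gives
\[
\|BQ\|^2\le u\sum_{l=0}^{L-1}(2l+1)\gamma_l^2\le uL\,\Gamma,
\qquad
\|Q\|^2=\sum_{l=0}^{L-1}(L-l)^2\gamma_l^2\ge\frac{L^2}{3}\,\Gamma .
\]
Thus
\begin{equation}\label{ratio}
\|BQ\|^2\le\frac{3u}{L}\|Q\|^2 .
\end{equation}

Let $R$ be $Q$ or $BQ$. Every monomial of $Q$ is a product of $2L-2$ variables, with repetitions allowed, and every monomial of $BQ$ is a product of $2L-1$ variables. So $R$ has at most $u^{2L-1}$ monomials. By the Cauchy--Schwarz inequality, the absolute values of the coefficients of $R^2$ sum to at most $u^{2L-1}\|R\|^2$.

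Let $J=\prod_{a\in F}(1-\xi_a)/2$ be the indicator of the event that $\xi_a=-1$ on $F$. The absolute values of its coefficients sum to $1$, and the constant term of $JR^2$ is $2^{-c}\|R\|^2$. As $\xi$ is $\varepsilon$-biased,
\[
\big|\E[JR^2]-2^{-c}\|R\|^2\big|\le\varepsilon u^{2L-1}\|R\|^2\le\tfrac17\,2^{-c}\|R\|^2 .
\]
In particular $\E[JQ^2]>0$, and by (\ref{ratio})
\[
\E[JQ^2B^2]\le\frac87\cdot\frac{3u}{L}\,2^{-c}\|Q\|^2\le\frac{4u}{L}\,\E[JQ^2].
\]
This would be impossible if $B^2>4u/L$ held whenever $J=1$.
\end{pf}

The length $q+1$ is handled by a known construction \cite{Liu,Gen}.

\begin{lemma}\label{full}
If $n=q+1$ and $0\le h\le\min\{k,n-k,(q-3)/2\}$, then some $[n,k]$ MDS code has a hull of dimension $h$.
\end{lemma}
\begin{pf}
By duality we may assume that $1\le k\le(q+1)/2$, the case $k=0$ being trivial. Put $j=(q+1)/2-k$. Let $\pi$ be monic and irreducible of degree $j$ if $j\ge2$, and let $\pi=1$ if $j\le1$. The words $\big((\pi(a)\varphi(a))_{a\in\F_q},\varphi_{k-1}\big)$, where $\varphi=\sum_{i<k}\varphi_ix^i$, form an extended GRS code, which is MDS.

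The sum over $\F_q$ of a polynomial of degree at most $q-1$ is minus its coefficient of $x^{q-1}$. So the inner product of the words given by $\varphi$ and $\psi$ is $0$ if $j\ne1$, and is $\varphi_{k-1}\psi_{k-1}$ if $j=1$. The hull has dimension $k$ in the first case and $k-1=(q-3)/2$ in the second. Apply Proposition \ref{lower}.
\end{pf}

We can now prove the main theorem. Its conditions (ii) and (iii) are the known ones, and (iii) is the theorem of \cite{CMTQ} for odd $q$.

\begin{theorem}\label{main}
Let $q>3$ be an odd prime power, and let $n,k,h$ be integers with $0\le k\le n\le q+1$ and $0\le h\le\min\{k,n-k\}$. A $q$-ary $[n,k]$ MDS code with hull of dimension $h$ exists in each of the following cases.

(i) $\displaystyle h\le \frac n2-4n^{1/3}-6-\frac{\max\{0,2n-q\}}{\log_2 q}$;

(ii) $n\le q$ and $h\le n-q/2$;

(iii) $h=0$.
\end{theorem}
\begin{pf}
Case (ii) is Corollary \ref{punct}. Case (iii) follows from Proposition \ref{lower}, applied to any $[n,k]$ MDS code.

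Assume (i), and put $\rho=n^{1/3}$, $D=n-2h$ and $\Delta=\max\{0,2n-q\}/\log_2q$. Then
\begin{equation}\label{hyp}
n\ge D\ge8\rho+12+2\Delta .
\end{equation}
From $\rho^3\ge8\rho+12$ we get $\rho>3$. Hence $n>36$ and $\log_2q>5$. If $n=q+1$ we apply Lemma \ref{full}, and if $0\le q-n\le D$ we are in case (ii). So we may assume that $q-n>D$. Put
\[
L=\lceil\rho/2\rceil,\qquad w=\lceil2\rho\rceil,\qquad m=n+w,\qquad c=\max\{0,2m-q\},\qquad u=2(m-c).
\]
Then $c+u\le q$ and $u=2\min\{m,q-m\}$. By (\ref{hyp}), both $m$ and $q-m$ exceed $6\rho+11$, so $u\ge4L$. Moreover, since $\rho>3$,
\begin{equation}\label{width}
\frac uL\le\frac{4(n+w)}{\rho}\le4\rho^2+8+\frac4\rho<(2\rho+1)^2\le(w+1)^2 .
\end{equation}
Let
\[
d=\Big\lceil4L+4+\frac{2c}{\log_2q}\Big\rceil .
\]
We have $4L\le2\rho+4$, $c/\log_2q\le\Delta+2w/5$ and $w\le2\rho+1$. Therefore
\begin{equation}\label{budget}
d+2w\le2\rho+9+2\Delta+\tfrac{14}{5}w\le7.6\rho+11.8+2\Delta\le D .
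\end{equation}
Since $D=(k-h)+(n-k-h)$, we can write $d=d_1+d_2$ with integers $0\le d_1\le k-h$ and $0\le d_2\le n-k-h$.

Choose disjoint sets $F,V\subseteq\F_q$ of sizes $c$ and $u$, and apply Proposition \ref{system} to $U=F\cup V$. The resulting vector $\xi$ is $\varepsilon$-biased with $\varepsilon=q^{2-d/2}\le2^{-c}q^{-2L}$. Thus $2^cu^{2L-1}\varepsilon\le1/q<1/7$. By Lemma \ref{window} and (\ref{width}), there is a matched triple $(X,f,g)$ with $\deg f\le d_1$, $\deg g\le d_2$, $F\subseteq X\subseteq U$ and
\[
\Big||X\cap V|-\frac u2\Big|\le\sqrt{u/L}<w+1 .
\]
As $c+u/2=m=n+w$ is an integer, this means that $n\le|X|\le n+2w$. By (\ref{budget}),
\[
\deg f+\deg g+(|X|-n)\le d+2w\le n-2h,
\]
and Proposition \ref{crit} completes the proof.
\end{pf}

\begin{corollary}\label{half}
Let $q>3$ be odd and $n\le q/2$. If $|k-n/2|\ge4n^{1/3}+6$, then every integer from $0$ to $\min\{k,n-k\}$ is the hull dimension of a $q$-ary $[n,k]$ MDS code. In particular, a self-orthogonal $[n,k]$ MDS code exists for every $k\le n/2-4n^{1/3}-6$. For the remaining $k$, all but at most $4n^{1/3}+7$ of these integers are hull dimensions.
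\end{corollary}

\begin{remark}
If the evaluation set $A$ is fixed in advance, Lemma \ref{bias} alone gives a weaker bound. Take $d_1=k-h$ and $d_2=n-k-h$, and let $\varepsilon=q^{2-(n-2h)/2}$. Expanding $\prod_{a\in A}\frac12\big(1+\eta(f(a)g(a)P_A'(a))\big)$ shows that $(A,f,g)$ is matched with probability at least $2^{-n}(1-(2^n-1)\varepsilon)$. So every $n$-set $A$ can be used when $h\le n/2-n/\log_2q-2$. Theorem \ref{typical} below shows that a loss of this order cannot be avoided in general, unless $A$ is chosen with care.
\end{remark}

\section{Upper bounds on the hull of GRS codes}\label{Lim}

In this section we show that neither the restriction $n\le q/2$ in Corollary \ref{half} nor the freedom to choose the evaluation set can simply be dropped for GRS codes. Both results rest on a converse of Proposition \ref{crit}.

\begin{lemma}\label{converse}
Suppose that $|A|=n$ and that $\GRS_k(A,v)$ has a hull of dimension $h\ge1$. Then there is a nonzero $W\in\F_q[x]$ of degree at most $n-2h$ such that each $a\in A$ either is a multiple root of $W$ or satisfies $\eta(W(a)P_A'(a))=1$.
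\end{lemma}
\begin{pf}
By (\ref{dual}), the words of the hull correspond to the pairs $(\varphi,\psi)$ with $\deg\varphi<k$, $\deg\psi<n-k$ and
\[
\psi(a)=v_a^2P_A'(a)\varphi(a)\qquad(a\in A).
\]
For two such pairs, $\varphi_1\psi_2-\varphi_2\psi_1$ vanishes on $A$ and has degree at most $n-2$, so it is zero. Hence $\deg\psi-\deg\varphi$ is the same for all nonzero words of the hull.

The polynomials $\varphi$ form a space of dimension $h$, so the nonzero ones have $h$ different degrees. A nonzero pair $(\varphi_0,\psi_0)$ with $\deg\varphi_0$ minimal therefore has $\deg\varphi_0\le k-h$ and $\deg\psi_0\le n-k-h$. Put $W=\varphi_0\psi_0$, and let $a\in A$. If $\varphi_0(a)=0$, then $\psi_0(a)=0$ and $a$ is a multiple root of $W$. Otherwise $W(a)P_A'(a)=(v_aP_A'(a)\varphi_0(a))^2$ is a nonzero square.
\end{pf}

For lengths close to $q$, Corollary \ref{punct} is best possible.

\begin{theorem}\label{near}
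Let $0\le q-n\le(\sqrt q+1)/2$ and $0\le k\le n$. An $[n,k]$ GRS code over $\F_q$ with hull of dimension $h$ exists if and only if
\[
0\le h\le\min\{k,\;n-k,\;n-q/2\}.
\]
\end{theorem}
\begin{pf}
Only the necessity of $h\le n-q/2$ needs a proof. Since $n\ge q/2$, we may assume that $h\ge1$. Put $b=q-n$, and suppose that a code on the set $A$ has $h>n-q/2$. Then the polynomial $W$ of Lemma \ref{converse} has degree at most $n-2h\le b-1$.

Let $Z=\F_q\setminus A$ and $R=-WP_Z$, so that $1\le\deg R\le2b-1$. Some element of $Z$ is not a root of $W$, and it is a simple root of $R$. So $R$ is not a constant multiple of a square. For $a\in A$ we have $P_A'(a)P_Z(a)=-1$. Hence $\eta(R(a))=1$ on $A$, except at the multiple roots of $W$, of which there are at most $(b-1)/2$. At these roots and on $Z$ we have $R=0$. Proposition \ref{weil} gives
\[
q-\frac{3\sqrt q+1}{4}\le q-b-\frac{b-1}2\le\sum_{a\in\F_q}\eta(R(a))\le(2b-2)\sqrt q\le q-\sqrt q,
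\]
which is false for $q>1$.
\end{pf}

At the length $n=q-\lfloor(\sqrt q+1)/2\rfloor$, every GRS code thus has $h\le n/2-(\sqrt q-1)/4$. For large $q$ this is below $n/2-Cn^{1/3}$, whatever the constant $C$.

We turn to typical evaluation sets. The expansion in the next proof is the one used by Sikora \cite{Sik}, who credits it to Li and Zhou. Sikora also reports, from a companion paper on tournaments, a bound on the number of self-dual evaluation sets for $q\equiv3\pmod4$. We need a bound for an arbitrary sign pattern, and we prove it directly.

\begin{theorem}\label{typical}
Let $q\equiv3\pmod4$, $1\le n<q$ and $1\le h\le n/2$. The proportion of the $n$-subsets of $\F_q$ that are the evaluation set of a GRS code with hull of dimension at least $h$ is at most
\[
2q^{\,n-2h+2}\,2^{-n(1-n/q)} .
\]
Consequently, for all but a proportion $2/q$ of the $n$-sets $A$, every GRS code on $A$ has a hull of dimension less than
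\[
\frac n2-\frac{n(1-n/q)}{2\log_2q}+\frac32 .
\]
\end{theorem}
\begin{pf}
Fix a function $t:\F_q\to\{1,-1\}$. Let $N_j$ be the number of $j$-sets $A$ with $\eta(P_A'(a))=t(a)$ for all $a\in A$. For $r>0$,
\[
\sum_jN_j(2r)^j=\sum_{A\subseteq\F_q}r^{|A|}\prod_{a\in A}\big(1+t(a)\eta(P_A'(a))\big).
\]
We expand the product over the subsets $S$ of $A$ and put $T=A\setminus S$. Since $\eta(-1)=-1$,
\[
\prod_{a\in S}\eta(P_A'(a))=(-1)^{\binom{|S|}2}\prod_{a\in S}\eta(P_T(a)).
\]
Also $(-1)^{\binom s2}=\operatorname{Re}\big((1-\mathrm i)\,\mathrm i^s\big)$, where $\mathrm i^2=-1$. Summing over $S$ for fixed $T$, we find
\[
\sum_jN_j(2r)^j=\operatorname{Re}\Big((1-\mathrm i)\sum_{T\subseteq\F_q}r^{|T|}\prod_{a\notin T}\big(1+\mathrm i\,r\,t(a)\eta(P_T(a))\big)\Big)\le\sqrt2\,\big(r+\sqrt{1+r^2}\big)^q .
\]
Take $\alpha=n/q$ and $r=\alpha/\sqrt{1-\alpha^2}$, and let $H$ be the binary entropy function. Keeping only the term $j=n$ gives $N_n\le\sqrt2\cdot2^{q(H(\alpha)-\alpha+\kappa)}$, where
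\[
\kappa=\frac{(1+\alpha)\log_2(1+\alpha)+(1-\alpha)\log_2(1-\alpha)}2=\frac1{\ln2}\sum_{j\ge1}\frac{\alpha^{2j}}{2j(2j-1)}\le\alpha^2 .
\]
As $\binom qn\ge2^{qH(\alpha)}/(q+1)$, we obtain
\begin{equation}\label{count}
N_n\le\sqrt2\,(q+1)\,2^{-n(1-n/q)}\binom qn .
\end{equation}

Put $D=n-2h$. Consider the pairs $(W,Z)$ in which $W\ne0$, $\deg W\le D$, $Z\subseteq\F_q$ and $P_Z^2$ divides $W$. To such a pair attach the function $t$ that equals $-1$ on $Z$, equals $1$ at the other roots of $W$, and equals $\eta(W(a))$ elsewhere. By Lemma \ref{converse}, every set counted in the theorem is counted by $N_n$ for one of these functions. The number of pairs is at most
\[
\sum_{z\ge0}\binom qz q^{D+1-2z}=q^{D+1}(1+q^{-2})^q\le e^{1/q}q^{D+1}.
\]
The first assertion follows from (\ref{count}), because $\sqrt2\,e^{1/q}(q+1)\le2q$ for $q\ge7$. For the second, note that the bound is at most $2/q$ when $D\le n(1-n/q)/\log_2q-3$.
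\end{pf}

\section{Concluding Remarks}

The existence theorem for LCD MDS codes is the case $h=0$ of the problem of prescribing the hull of an MDS code. For every odd $q>3$ and every $n\le q+1$, we have obtained all the hull dimensions allowed by (\ref{bound}). For $n\le q/2$ this solves the problem completely unless $k$ is within $4n^{1/3}+6$ of $n/2$. Theorems \ref{near} and \ref{typical} show that the same precision is impossible for GRS codes of some lengths close to $q$ and, when $q\equiv3\pmod4$, for almost all evaluation sets of a large size $n\le q/2$. These two theorems say nothing about MDS codes that are not GRS codes.

We have not been able to remove the term $4n^{1/3}+6$. It would be interesting to know whether, for all large odd $q$ and all $n\le q/2$, every $h\le\min\{k,n-k\}$ occurs, apart from the classical exception $h=n/2$ with $n\equiv2$ and $q\equiv3\pmod4$. The only property of the solution of (\ref{lin}) that we use to control its weight is its small bias. A proof would probably need more than this, since small bias is in general no stronger than bounded independence for threshold tests \cite{DILV}.

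\end{document}
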